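\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\P{\mathbb P}
\def\set{\mathcal S}
\def\En{\mathcal E}
\def\Lap{\mathcal L}
\def\Q{\mathsf Q}
\def\dist{\mathrm d}
\def\HK{\mathrm{HK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Very good balls and Gaussian bounds on correlated percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a class of percolation models on $\Z^d$ with long-range correlations, Sapozhnikov proved that balls in the infinite cluster are very good, in the sense of Barlow, beyond a random scale with tail $e^{-c(\log r)^{1+\Delta}}$. Under weaker assumptions, we bound this tail by the errors in the local uniqueness and decoupling hypotheses, and we show that the dependence on the decoupling error is optimal. We also prove the Gaussian lower bound on the heat kernel down to times equal to the distance. For random interlacements, their vacant set and the level sets of the Gaussian free field, this gives Barlow's theorem with stretched exponential tails throughout the supercritical phase.

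The almost sure Gaussian bounds need no decoupling. They hold for every ergodic model in which local uniqueness fails at scale $L$ with probability $O(L^{-p})$ for some $p>d(d-1)$, and they can fail for $p=d(d-1)$.
\end{abstract}

\section{Introduction}

Regular volume growth and a Poincar\'e inequality in all balls of a graph give two-sided Gaussian bounds on its heat kernel \cite{Delmotte}. A percolation cluster has these properties only above a random scale. For supercritical Bernoulli percolation, Barlow \cite{Barlow} proved that this scale has a stretched exponential tail. He also proved that the Gaussian bounds hold once the time exceeds both a random constant and the distance.

Sapozhnikov \cite{S17} extended Barlow's approach to the strongly correlated models of \cite{DRS}. Two features were lost in the extension. The tail of the random scale became $e^{-c(\log r)^{1+\Delta}}$, however strong the estimates on the model. The lower bound was obtained only for times larger than the distance to the power $1+\epsilon$. Both points are raised in \cite[Remark~1.21]{S17}, where the second is left open for every model except Bernoulli percolation.

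In this paper we recover both features, and we determine how much of the framework of \cite{DRS} the Gaussian bounds require.

\subsection{General graphs}

Let $d\geq2$. We write $|\cdot|$ for the $\ell^\infty$-norm and $B(x,r)$ for the closed $\ell^\infty$-ball in $\Z^d$. Let $G$ be an infinite connected subgraph of $\Z^d$, with graph distance $\dist_G$, balls $B_G(x,r)$ and degree measure $\mu$. Put $\Lambda(x,r)=V(G)\cap B(x,r)$. For $W\subseteq\Z^d$, let $\En_W(f)$ be the sum of $(f(y)-f(z))^2$ over the edges $yz$ of $G$ with $y,z\in W$, and let $\En=\En_{\Z^d}$.

\begin{definition}[{\cite[Definition~1.7]{Barlow}}]
Fix constants $C_V,C_P,C_W$. A ball $B_G(x,r)$ of integer radius is \emph{good} if $\mu(B_G(x,r))\geq C_Vr^d$ and, for every $f$,
\[
\min_{\zeta\in\R}\sum_{y\in B_G(x,r)}(f(y)-\zeta)^2\mu_y\leq C_Pr^2\,\En_{B_G(x,C_Wr)}(f).
\]
For $N\leq R^{1/(d+2)}$, the ball $B_G(x,R)$ is \emph{very good above $N$} if every ball $B_G(y,r)\subseteq B_G(x,R)$ with $N\leq r\leq R$ is good.
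\end{definition}

Let $p_n(x,y)$ and $q_t(x,y)$ be the transition densities, with respect to $\mu$, of the simple random walk on $G$ in discrete time and in continuous time (with jump rate $1$). As in \cite{S17}, $F_t$ denotes either $q_t$ or $p_{\lfloor t\rfloor}+p_{\lfloor t\rfloor+1}$.

We say that $\HK(x,T)$ holds with constant $C_H$ if the following is true for all $y\in V(G)$. First, $\dist_G(x,y)\leq C_H\max\{|x-y|,\sqrt T\}$. Second,
\begin{equation}\label{eq:hk}
C_H^{-1}t^{-\frac d2}e^{-C_H\frac{|x-y|^2}{t}}\leq F_t(x,y)\leq C_Ht^{-\frac d2}e^{-\frac{|x-y|^2}{C_Ht}}
\qquad\text{for }t\geq\max\{T,|x-y|\}.
\end{equation}
For the lower bound in discrete time we also require $t\geq\dist_G(x,y)$, since the walk must be able to reach $y$. By the first property, \eqref{eq:hk} then holds with $\dist_G(x,y)$ in place of $|x-y|$ and a larger constant.

Our first result derives \eqref{eq:hk} from a condition on boxes centred at $x$ alone.

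\begin{theorem}\label{thm:graph}
Let $x\in V(G)$, $\beta>2$ and $K,R_0\geq1$. Assume that for all real $R\geq R_0$ and all $f$,
\begin{equation}\label{eq:sob}
|\Lambda(x,R)|\geq \frac{R^d}K,\qquad
\min_{\zeta\in\R}\Big(R^{-d}\sum_{\Lambda(x,R)}|f-\zeta|^\beta\Big)^{2/\beta}\leq KR^{2-d}\En_{B(x,KR)}(f).
\end{equation}
Then $\HK(x,CR_0^2)$ holds with constant $C$, where $C=C(d,\beta,K)$.
\end{theorem}

Upper bounds under anchored conditions of this kind are known, see \cite{ADS,KR}. The main content of the theorem is the lower bound. In \cite{Barlow} that bound is proved by chaining along small good balls between $x$ and $y$. No such balls are assumed here.

\subsection{The model}

A configuration $\omega\in\{0,1\}^{\Z^d}$ is identified with the subgraph $\set$ of $\Z^d$ induced by $\{x:\omega(x)=1\}$. For $r\leq\infty$, $\set_r$ is the union of the components of $\set$ of $\ell^1$-diameter at least $r$. Let $\D=\{1,2,4,\dots\}$. For $L\in\D$ define
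\[
\mathcal U(z,L)=\left\{\begin{array}{c}\set_\infty\cap B(z,L/4)\neq\emptyset,\text{ and any two vertices of}\\ \set_\infty\cap B(z,2L)\text{ are connected in }\set\cap B(z,8L)\end{array}\right\}.
\]

\subsubsection{Assumptions}

Let $0<a<b<\infty$, let $(\P^u)_{u\in(a,b)}$ be probability measures on configurations, and set $\varepsilon_u(L)=\P^u[\mathcal U(0,L)^c]$. Let $\alpha\in(0,1]$.

\begin{itemize}
\item[\textbf{P1}] (\emph{Ergodicity}) Each $\P^u$ is invariant and ergodic under lattice shifts.
\item[\textbf{P2}] (\emph{Monotonicity}) The $\P^u$-probability of an increasing event is nondecreasing in $u$.
\item[\textbf{D}$_\alpha$] (\emph{Decoupling}) There are $c_D>0$ and $C_D<\infty$ with the following property. Let $L\geq t\geq C_D$ be integers, let $u'\geq u+(\log t)^{-2}$, and let $|x_1-x_2|\geq L\exp(C_D(\log t)^{1-\alpha})$. If $A_i$ is a decreasing event determined by $B(x_i,L)$, $i=1,2$, then
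\begin{equation}\label{eq:dec}
\P^{u'}[A_1\cap A_2]\leq\P^u[A_1]\,\P^u[A_2]+\exp\big(-e^{c_D(\log t)^\alpha}\big).
\end{equation}
For increasing events the same holds with $u$ and $u'$ exchanged in \eqref{eq:dec}.
\item[\textbf U] (\emph{Local uniqueness}) For each $u$, $\varepsilon_u(L)\to0$ as $L\to\infty$.
\end{itemize}
Under \textbf U, the graph $\set_\infty$ is almost surely nonempty and connected. We take $G=\set_\infty$.

In \cite{DRS,S17} one assumes \textbf{P1}, \textbf{P2} and the following three conditions.
\begin{itemize}
\item[\textbf{P3}] For some $\varepsilon_P,\chi_P>0$, the inequalities \eqref{eq:dec} hold with error $e^{-f_P(L)}$ for events determined by $B(x_i,10L)$, whenever $R$ is large, $|x_1-x_2|\geq RL$ and $u'\geq(1+R^{-\chi_P})u$. Here $f_P(L)\geq e^{(\log L)^{\varepsilon_P}}$ for large $L$.
\item[\textbf{S1}] The event $\set_R\cap B(0,R)\neq\emptyset$, and the event that all vertices of $\set_{R/10}\cap B(0,R)$ are connected in $\set\cap B(0,2R)$, each have probability at least $1-e^{-f_S(u,R)}$. Here $f_S(u,R)\geq(\log R)^{1+\Delta}$ for large $R$, with $\Delta=\Delta(u)>0$.
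\item[\textbf{S2}] The function $\eta(u)=\P^u[0\in\set_\infty]$ is positive and continuous.
\end{itemize}
These conditions are stronger than ours. Taking $R=\lceil(b\log^2t)^{1/\chi_P}\rceil$ in \textbf{P3} gives \textbf D$_\alpha$ for every $\alpha<1$ with $\alpha\leq\varepsilon_P$. If both events of \textbf{S1} occur at all scales $2^jL$, $j\geq-2$, then the components found at successive scales are connected to each other, and $\mathcal U(0,L)$ occurs. Hence
\begin{equation}\label{eq:S1U}
\varepsilon_u(L)\leq2\sum_{j\geq-2}e^{-f_S(u,2^jL)},\qquad L\geq4.
\end{equation}
We do not use \textbf{S2}.

\subsubsection{Examples}\label{sec:ex}

Let $d\geq3$. Consider random interlacements at level $u$, their vacant set at level $u_*-u$, or the excursion set of the Gaussian free field above $h_*-u$. Here $u_*$ and $h_*$ are the critical levels, and $b<u_*$ for the vacant set. All three families satisfy \textbf{P1} and \textbf{P2}, see \cite{DRS}.

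For two boxes of radius $L$ at distance $s$ and $u'-u=\delta$, the inequalities \eqref{eq:dec} hold with error $C(L+s)^d\exp(-c\delta^2s^{d-2})$. This is proved in \cite{PT} for the first two models and in \cite{PR} for the third. When $s\geq L\geq t$ and $\delta=(\log t)^{-2}$, the error is at most $e^{-\sqrt t}$ for large $t$. So \textbf D$_1$ holds.

The existence and local uniqueness of large clusters in $B(0,R)$ are known to fail with probability at most $Ce^{-R^c}$ at every supercritical level. See \cite{RS} for interlacements, \cite{DGRST} and \cite[Theorem~1.1]{GRS} for the vacant set, and \cite{DGRS} for the free field. As in \eqref{eq:S1U}, this gives $\varepsilon_u(L)\leq Ce^{-L^c}$.

\subsubsection{Known results}

Fix $\vartheta\in(0,\frac1{d+2})$. For $x\in\set_\infty$, let $R_{\rm vgb}(x)$ be the least $r$ such that $B_G(x,R)$ is very good above $R^\vartheta$ for all $R\geq r$. Set $R_{\rm vgb}(x)=0$ for $x\notin\set_\infty$. The main result of \cite{S17}, Theorem~1.13 there, states that under \textbf{P1}--\textbf{P3} and \textbf{S1}--\textbf{S2}, for suitable $C_V,C_P,C_W$,
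\begin{equation}\label{eq:old}
\P^u[R_{\rm vgb}(0)>r]\leq Ce^{-c(\log r)^{1+\Delta}}.
\end{equation}
Theorem~1.15 there gives \eqref{eq:hk} with the same tail for $T$, but with the lower bound restricted to $t\geq|x-y|^{1+\epsilon}$.

Alves and Sapozhnikov \cite{AS} reached the same conclusions under a weaker decoupling, suited to the random walk loop soup. For that model the error has the form $C\exp(-c\delta^{c}s^{c})$ for boxes at distance $sL$, which implies \textbf D$_{1/2}$. For the free field, Peretz \cite{Peretz} improved the bounds of \cite{DRS} on the graph distance. For ergodic positive conductances, Andres and Halberstam \cite{AH} proved Gaussian lower bounds under additional decorrelation assumptions.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \textbf{P1}, \textbf{P2}, \textbf D$_\alpha$ and \textbf U, and let $u\in(a,b)$. For $\theta\in(0,\frac1d]$ and $r\geq1$ put
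\begin{equation}\label{eq:psi}
\Psi_\theta(r)=C\sum_{L\in\D,\ L\geq cr^\theta}L^{\frac d\theta-d}\,\varepsilon_u(L)+C\exp\big(-e^{c(\log r)^\alpha}\big),
\end{equation}
where $c>0$ and $C<\infty$ are suitable constants depending on the model, $u$ and $\theta$.
\begin{itemize}
\item[(a)] There are $C_V,C_P,C_W$ such that for all $r\geq1$,
\[
\P^u[0\in\set_\infty,\ B_G(0,n)\text{ is not good for some }n\geq r]\leq\Psi_{1/d}(r).
\]
Consequently, for $1\leq N\leq R^{1/(d+2)}$,
\[
\P^u[0\in\set_\infty,\ B_G(0,R)\text{ is not very good above }N]\leq(2R+1)^d\,\Psi_{1/d}(N).
\]
\item[(b)] Let $\theta<\frac1d$. There are a constant $C_H$ and random variables $T(x)\leq\infty$ such that $\HK(x,T(x))$ holds with constant $C_H$ for all $x\in\set_\infty$, and $\P^u[T(x)>t]\leq\Psi_\theta(\sqrt t)$ for all $t\geq1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] Assume \textbf{P1}--\textbf{P3} and \textbf{S1}. Let $\alpha<1$, $\alpha\leq\varepsilon_P$, and $f^*(s)=\inf_{R\geq s}f_S(u,R)$. Then
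\[
\P^u[R_{\rm vgb}(0)>r]\leq C\exp\Big(-c\min\big\{f^*(cr^{\vartheta/d}),\,e^{c(\log r)^\alpha}\big\}\Big).
\]
The same bound, with $\theta/2$ in place of $\vartheta/d$, holds for $T(0)$.
\item[(b)] For the three models of Section~\ref{sec:ex}, in every dimension $d\geq3$ and at every supercritical level,
\[
\P^u[R_{\rm vgb}(0)>r]+\P^u[T(0)>r]\leq Ce^{-r^c}.
\]
Moreover, almost surely, for every $x\in\set_\infty$ and all large $R$, the ball $B_G(x,R)$ is very good above $(\log R)^C$.
\end{itemize}
\end{corollary}

Part (a) contains \eqref{eq:old}, and improves it whenever $f_S$ grows faster than $(\log R)^{1+\Delta}$. If one asks only for almost sure statements at a fixed centre, then monotonicity and decoupling can be dropped, and a polynomial rate of local uniqueness is enough.

\begin{theorem}\label{thm:erg}
Let $\P$ be a single measure satisfying \textbf{P1}. Assume that $\P[\mathcal U(0,L)^c]\leq CL^{-p}$ for some $p>d(d-1)$. Then there are deterministic $C_V,C_P,C_W,C_H$ such that almost surely, for every $x\in\set_\infty$, all large balls $B_G(x,n)$ are good and $\HK(x,T)$ holds with constant $C_H$ for some $T<\infty$.
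\end{theorem}

The last theorem shows that the exponent $d(d-1)$ is sharp, that the second term of \eqref{eq:psi} is optimal up to the value of $c$, and that very good balls do need more than \textbf{P1} and \textbf{S1}.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$.
\begin{itemize}
\item[(a)] There is a measure satisfying \textbf{P1} and $\P[\mathcal U(0,L)^c]\leq CL^{-d(d-1)}$ for which, almost surely, the lower bound in \eqref{eq:hk} for $q_t$ fails for every choice of $x$, $T<\infty$ and $C_H$.
\item[(b)] For each $\alpha\in(0,1]$ there is a family satisfying \textbf{P1}--\textbf{P3} with $\varepsilon_P=\alpha$, \textbf D$_\alpha$, \textbf{S2}, and \textbf{S1} with $f_S(u,R)=R$ for large $R$, such that for all $C_V,C_P,C_W$ and all large $r$,
\[
\P^u[0\in\set_\infty,\ B_G(0,r)\text{ is not good}]\geq\exp\big(-Ce^{(\log r)^\alpha}\big).
\]
\item[(c)] There is a measure satisfying \textbf{P1}, and \textbf{S1} with $f_S(R)=cR$ for large $R$, such that with positive probability $R_{\rm vgb}(x)=\infty$ for all $x\in\set_\infty$ and all $C_V,C_P,C_W$.
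\end{itemize}
\end{theorem}

\begin{remark}
(1) By Theorem~\ref{thm:sharp}(b), it is false under the assumptions of \cite{S17} that $(\log r)^{1+\Delta}$ in \eqref{eq:old} can always be replaced by $f_S(u,r^c)$. The decoupling error has to appear.

(2) We do not identify the best exponent in Corollary~\ref{cor:main}(b). We also do not know whether the first term of \eqref{eq:psi} is optimal in the presence of decoupling. Our proof does not pass through the isoperimetric inequality of \cite[Proposition~4.3]{S17}, and does not improve it.
\end{remark}

\subsection{Outline of the proofs}

We partition a large box into dyadic cubes of varying sizes, and mark a vertex of $\set_\infty$ in each cube so that neighbouring marks are locally connected. We call this a scaffold. If large cubes are rare on average, the scaffold yields \eqref{eq:sob}. Partitions into good cubes were used for Bernoulli percolation by Armstrong and Dario \cite{AD}. Trading integrability for a Sobolev exponent is familiar from \cite{ADS} and, for distances, from \cite{Boivin}.

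For Theorem~\ref{thm:erg} the scaffold comes from the ergodic theorem. For Theorem~\ref{thm:main} it comes from a renormalization with cascading events, in the manner of \cite{Sz}, started from the monotone volume events of \cite{DRS,S17}. The perforations of \cite{S17} have at most two holes per box. Ours have polynomially many, and this is the source of the better tail. The existence of a scaffold is an increasing event, which allows us to drop \textbf{S2}.

Theorem~\ref{thm:graph} rests on one estimate. If $v>0$ and $\Lap v\leq\lambda v$, where $\Lap$ is the generator of the walk, then $\log v$ can fall below its median on a box of size $R$ by at most $C(1+R\sqrt\lambda)$. We prove this by combining Moser's logarithmic test function \cite{Moser} with the level set iteration of De Giorgi and Stampacchia \cite{Stampacchia}; compare also \cite{BG}. Applied to the Laplace transform of a hitting time, the estimate replaces chaining.

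\subsection{Structure of the paper}

Section~\ref{sec:perf} contains the renormalization. Section~\ref{sec:cluster} derives functional inequalities from a scaffold. Theorems~\ref{thm:main} and \ref{thm:erg} are proved in Section~\ref{sec:proof}, Theorem~\ref{thm:graph} in Section~\ref{sec:graph}, and Theorem~\ref{thm:sharp} in the appendix. Constants $c,C$ may change from line to line. They may depend on the fixed parameters of the statement being proved, but not on scales or configurations.

\section{Perforated lattices}\label{sec:perf}

A \emph{dyadic cube} of side $L\in\D$ is a set $(Lz+[0,L)^d)\cap\Z^d$ with $z\in\Z^d$; its corner is $Lz$. Its \emph{children} are its dyadic subcubes of side $L/2$. Two disjoint cubes \emph{touch} if they contain points at distance $1$. For a dyadic cube $Q$, we write $3Q$ for the concentric cube of three times the side. For $r\in\D$, let $\Q_r=[-r,r)^d\cap\Z^d$.

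\subsection{Cascading events}

Let $\kappa=3d+4$, let $\ell_0\in\D$ be large, and put $\ell_{n+1}=\ell_n^\kappa$. An \emph{$n$-cube} is a dyadic cube of side $\ell_n$.

Let $L_0\in\D$, let $E_0$ be an event determined by $B(0,9L_0)$, and let $E_z$ be its translate by $L_0z$. A $0$-cube is \emph{bad} for this family if $E_z$ occurs for some $z$ in it. An $(n+1)$-cube is \emph{bad} if it contains more than $\ell_n$ bad $n$-cubes.

\begin{lemma}\label{l:renorm}
Assume \textbf{P1}, \textbf{P2} and \textbf D$_\alpha$, and let $a<u_-<u_+<b$. There is $c>0$ such that the following holds for all large $\ell_0$ and all $L_0$. If $E_0$ is decreasing and $\P^{u_-}[E_0]\leq\ell_0^{-5d\kappa}$, then for every $n\geq1$ and every $n$-cube $W$,
\[
\P^{u_+}[W\text{ is bad}]\leq\exp\big(-e^{c(\log\ell_n)^\alpha}\big).
\]
If $E_0$ is increasing, the same holds with $u_-$ and $u_+$ exchanged.
\end{lemma}

\begin{proof}
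The two cases are symmetric, so let $E_0$ be decreasing. Put $v_0=u_-$ and $v_{n+1}=v_n+1/\log\ell_n$. For large $\ell_0$ all $v_n$ are less than $u_+$. Let $\mathsf p_n$ be the $\P^{v_n}$-probability that a given $n$-cube is bad. Then $\mathsf p_0\leq\ell_0^{-4d\kappa}$. We show that
\begin{equation}\label{eq:step}
\mathsf p_n\leq\ell_n^{-4d\kappa}\quad\Longrightarrow\quad\mathsf p_{n+1}\leq\exp\big(-e^{c(\log\ell_{n+1})^\alpha}\big).
\end{equation}
For large $\ell_0$ the last bound is at most $\ell_{n+1}^{-4d\kappa}$, so the lemma follows by induction and \textbf{P2}.

Let $t=\ell_n$, $s=\exp(C_D(\log t)^{1-\alpha})$ and $\gamma=\frac1{2\kappa}$. Let $l$ be the least element of $\D$ with $l^\gamma\geq(21s)^d+1$, and let $k=\lfloor\log t/(2d\log l)\rfloor$. Then $c(\log t)^\alpha\leq k\leq\log t$.

Fix an $(n+1)$-cube $W_0$. A \emph{block} is a dyadic subcube of $W_0$ of side $mt$ with $m\in\D$. Call it \emph{$i$-heavy} if it contains more than $l^{di}m^\gamma$ bad $n$-cubes. If $W_0$ is bad, then it is $k$-heavy, because $l^{dk}\leq\sqrt t$ and $t^{(\kappa-1)\gamma}\leq\sqrt t$.

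We claim that an $i$-heavy block with $i\geq1$ contains two $(i-1)$-heavy blocks of the same side $w$ whose corners are at distance at least $10sw$. Take a minimal $i$-heavy block $W$ inside it, of side $mt$. Since $m^d>l^{di}$, we can divide $W$ into $l^d$ blocks of side $w=mt/l$. None of them is $i$-heavy. If the claim fails, at most $(21s)^d$ of them are $(i-1)$-heavy. The number of bad $n$-cubes in $W$ is then at most
\[
(21s)^d\,l^{di}(m/l)^\gamma+l^d\,l^{d(i-1)}(m/l)^\gamma\leq l^{di}m^\gamma,
\]
which is a contradiction.

Let $P_i$ be the largest probability, over all blocks, of being $i$-heavy at the parameter $v_n+i(\log t)^{-2}$. For a block of side $w$ and corner $z$, this event is decreasing and determined by $B(L_0z,10L_0w)$. There are at most $\Theta=4t^{2d\kappa}$ pairs of blocks. By the claim and \textbf D$_\alpha$, the numbers $x_i=\Theta P_i$ satisfy
\[
x_i\leq x_{i-1}^2+\delta,\qquad\text{where }\delta=\Theta^2\exp\big(-e^{c_D(\log t)^\alpha}\big)\leq\tfrac1{16}.
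\]
Also $x_0\leq\Theta t^{d\kappa}\mathsf p_n\leq\frac14$. By induction, $x_i\leq4^{-2^i}+4\delta$. Since $\mathsf p_{n+1}\leq P_k\leq x_k$, we obtain \eqref{eq:step}.
\end{proof}

\subsection{Connectivity}

Now take two families of events. A vertex $z$ is \emph{good} if neither of the two events indexed by $z$ occurs. An $n$-cube is \emph{good} if it is bad for neither family. Thus a good $0$-cube consists of good vertices, and a good $(n+1)$-cube contains at most $2\ell_n$ $n$-cubes that are not good.

Call a dyadic cube $Q$ \emph{fine} if $3Q$ contains a connected set of good vertices that misses at most the fraction $\gamma_*=6^{-d}/3$ of $3Q$.

\begin{lemma}\label{l:fine}
Let $\ell_0$ be large enough, depending on $d$. Let $r\in\D$, $r\geq\ell_J$, and assume that all $J$-cubes in $\Q_{2r}$ are good. Then for every $m\in\D$ with $m\leq r$, the dyadic cubes of side $m$ in $\Q_r$ that are not fine cover at most $Cm^{-d^2}r^d$ vertices. If $m\geq\ell_J$, there are no such cubes.
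\end{lemma}

\begin{proof}
Let $\gamma_0=0$ and $\gamma_{n+1}=\gamma_n+2d3^d/\ell_n$. For large $\ell_0$ all $\gamma_n$ are at most $\gamma_*$. We prove the following two statements by induction on $n$.
\begin{itemize}
\item[(I$_n$)] A connected union of good $n$-cubes contains a connected set of good vertices that misses at most the fraction $\gamma_n$ of each of these cubes.
\item[(II$_n$)] Let $V$ be a rectangle made of $n$-cubes, at most $2\cdot3^d\ell_n$ of which are not good. Then $V$ contains a connected set of good vertices that misses at most the fraction $\gamma_{n+1}$ of every subrectangle made of $n$-cubes with all sides at least $\ell_n^3$.
\end{itemize}
Statement (I$_0$) is trivial. Assume (I$_n$). Call an $n$-cube of $V$ \emph{clear} if, for every $i$, the $i$th coordinate of its corner differs from that of every $n$-cube of $V$ that is not good. Since $d\geq2$, each axis-parallel row of $n$-cubes of $V$ through a clear cube consists of good cubes. Changing one coordinate at a time, we see that all clear cubes lie in one connected union of good $n$-cubes in $V$. They miss at most the fraction $2d3^d/\ell_n$ of each subrectangle in question. So (I$_n$) gives (II$_n$).

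Next apply (II$_n$) to each good $(n+1)$-cube, and to each pair of such cubes with a common face. Since $\gamma_{n+1}<\frac12$, the resulting sets intersect whenever they involve a common cube. This gives (I$_{n+1}$).

Let $Q\subseteq\Q_r$ have side $m$. If $m\geq\ell_J$, then $Q$ is fine by (I$_J$). Otherwise let $j\leq J$ be minimal with $m\leq\ell_j^3$. We claim that $Q$ is fine if all $j$-cubes meeting $3Q$ are good. If $m\geq\ell_j$, this follows from (I$_j$). If $m<\ell_j$ and $j=0$, it is trivial. If $m<\ell_j$ and $j\geq1$, then $m>\ell_{j-1}^3$ and $3Q$ meets at most $3^d$ $j$-cubes, so (II$_{j-1}$) applies.

A $j$-cube in $\Q_{2r}$ that is not good lies, for some $j\leq i<J$, in an $i$-cube that is not good inside a good $(i+1)$-cube. The proportion of such $j$-cubes is therefore at most $\sum_{i\geq j}2\ell_i(\ell_i/\ell_{i+1})^d\leq4\ell_j^{1+d-\kappa d}$. For each of them, the cubes $Q$ such that $3Q$ meets it cover at most $(5\ell_j^3)^d$ vertices. The total is at most $Cr^d\ell_j^{1+3d-\kappa d}\leq Cr^d\ell_j^{-3d^2}\leq Cr^dm^{-d^2}$.
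\end{proof}

\section{Properties of the infinite cluster}\label{sec:cluster}

This section is deterministic. We assume that $G=\set_\infty$ is connected.

\subsection{Scaffolds}

For a dyadic cube $Q$ of side $L$, let $Q^*$ be the set of vertices within distance $10L$ of $Q$. We say that $Q$ is \emph{linked} if $\mathcal U(z,L)$ occurs for some $z$ with $B(z,L/4)\subseteq Q$. In that case $Q$ meets $\set_\infty$, and all vertices of $\set_\infty\cap3Q$ are connected in $\set\cap Q^*$.

\begin{definition}\label{def:scaffold}
Let $r\in\D$, $M\geq1$ and $p>d(d-1)$. An \emph{$(M,p)$-scaffold} of $\Q_r$ is a partition of $\Q_r$ into dyadic cubes $Q$, each with a marked vertex $\pi(Q)\in Q\cap\set_\infty$, such that:
\begin{itemize}
\item[(i)] if $Q$ and $Q'$ touch and $Q'$ is not larger than $Q$, then $\pi(Q)$ and $\pi(Q')$ are connected in $\set\cap Q^*$;
\item[(ii)] for each $L\in\D$, the cubes of side $L$ cover at most $ML^{-p}r^d$ vertices.
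\end{itemize}
\end{definition}

\subsection{Sobolev inequality and graph distance}

\begin{proposition}\label{p:sob}
Let $L_*\in\D$, $L_*\leq r$. Assume that $\Q_r$ has an $(M,p)$-scaffold whose cubes have side at most $L_*$, and that all dyadic cubes of side $L_*$ in $\Q_r$ are linked. Let $V=\set_\infty\cap\Q_r$. There are $\beta_0=\beta_0(d,p)>2$ and $C=C(d,p,M)$ such that:
\begin{itemize}
\item[(a)] $|V|\geq r^d/C$;
\item[(b)] $\dist_G(y,z)\leq C(r+L_*^d)$ for all $y,z\in V$;
\item[(c)] for all $\beta\in[2,\beta_0]$ and all $f$,
\[
\min_\zeta\Big(r^{-d}\sum_V|f-\zeta|^\beta\Big)^{1/\beta}\leq C\Big(r^{1-\frac d2}+r^{-\frac d\beta}L_*^{\frac d2+\frac d\beta}\Big)\En_{B(0,11r)}(f)^{1/2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By (ii), cubes of side at most some constant $C$ cover half of $\Q_r$. Each contains a vertex of $V$, which gives (a).

For a dyadic cube $Q\subseteq\Q_r$, let $g(Q)$ be the sum of $|f(y)-f(y')|$ over the edges $yy'$ of $G$ in $Q^*$. Write $\En=\En_{B(0,11r)}(f)$. The sets $Q^*$ of a given size have bounded overlap, so by Cauchy--Schwarz
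\begin{equation}\label{eq:g}
\sum_{Q\text{ of side }L}g(Q)^2\leq CL^d\En.
\end{equation}
For $z\in\Q_r$, let $\bar f(z)=f(\pi(Q))$, where $Q$ is the cube of the scaffold containing $z$. Let $\zeta$ be the average of $\bar f$ over $\Q_r$. If $z\in V$ and $\widehat Q$ is the dyadic cube of side $L_*$ containing $z$, then $\pi(Q)\in\widehat Q$. Since $\widehat Q$ is linked,
\begin{equation}\label{eq:trap}
|f(z)-\bar f(z)|\leq g(\widehat Q).
\end{equation}

Let $z,z'\in\Q_r$. Consider the cubes $Q$ of the scaffold for which $Q+[-\frac12,\frac12]^d$ meets the segment $[z,z']$. They contain a chain of distinct touching cubes from $z$ to $z'$. By (i), $|\bar f(z)-\bar f(z')|$ is at most twice the sum of $g(Q)$ over these cubes. Now fix $z$ and a cube $Q$ of side $L$. The points $z'$ for which $Q$ enters this sum lie in a tube of length $Cr$ and width $Cr(1+\mathrm{dist}(z,Q)/L)^{-1}$. Averaging over $z'$ gives
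\begin{equation}\label{eq:riesz}
|\bar f(z)-\zeta|\leq C\sum_{L\in\D}h_L(z),\qquad h_L(z)=\sum_{Q\in\mathcal P_L}g(Q)\Big(1+\frac{\mathrm{dist}(z,Q)}L\Big)^{1-d},
\end{equation}
where $\mathcal P_L$ is the set of cubes of side $L$ in the scaffold.

Let $n=r/L$, so that $|\mathcal P_L|\leq ML^{-p}n^d$. Index the dyadic cubes of side $L$ by $\Z^d$. On the cube with index $i$ we have $h_L\leq C(\mathsf k*g_L)(i)$, where $g_L=g\mathbf 1_{\mathcal P_L}$ and $\mathsf k(i)=(1+|i|)^{1-d}\mathbf 1_{|i|\leq2n}$.

For (b), take $f=\dist_G(y,\cdot)$, so that $g(Q)\leq CL^d$ for a cube of side $L$. The sum of $\mathsf k$ over any $m$ indices is at most $Cm^{1/d}$. Hence $h_L\leq CL^d|\mathcal P_L|^{1/d}\leq CrL^{d-1-p/d}$, which is summable over $L\in\D$. By \eqref{eq:trap} and \eqref{eq:riesz}, $|f-\zeta|\leq C(r+L_*^d)$ on $V$. Since $f(y)=0$, (b) follows.

For (c), fix $\sigma\in(\frac{d-1}p,\frac1d)$ and put $\frac1m=\frac12+\sigma$ and $\frac1s=\frac12+\frac1\beta-\sigma$. Choose $\beta_0>2$ so that $s<\frac d{d-1}$ when $\beta=\beta_0$. Then $\|\mathsf k\|_s\leq Cn^{d/s-d+1}$. By H\"older's inequality and \eqref{eq:g},
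\[
\|g_L\|_m\leq|\mathcal P_L|^\sigma\|g_L\|_2\leq C(L^{-p}n^d)^\sigma L^{d/2}\En^{1/2}.
\]
Since $1+\frac1\beta=\frac1s+\frac1m$, Young's inequality gives
\[
\Big(r^{-d}\sum_{\Q_r}h_L^\beta\Big)^{1/\beta}\leq Cn^{-d/\beta}\|\mathsf k\|_s\|g_L\|_m\leq Cr^{1-\frac d2}L^{d-1-p\sigma}\En^{1/2}.
\]
This is again summable over $L\in\D$. Finally, \eqref{eq:g} and \eqref{eq:trap} give $\sum_V|f-\bar f|^\beta\leq CL_*^d(L_*^d\En)^{\beta/2}$. The two bounds together prove (c).
\end{proof}

\begin{corollary}\label{cor:sob}
Let $0\in\set_\infty$, $r_0\in\D$ and $\theta\leq\frac1d$. Assume that the hypotheses of Proposition~\ref{p:sob} hold, with some $L_*\leq r^\theta$, for every $r\in\D$ with $r\geq r_0$. Then $B_G(0,n)$ is good for all $n\geq Cr_0$. If $\theta<\frac1d$, then $\HK(0,Cr_0^2)$ holds. All constants depend only on $d,p,M,\theta$.
\end{corollary}

\begin{proof}
Let $R\geq r_0$, and choose $r\in\D$ with $R<r\leq2R$. Then $\Q_{r/2}\subseteq B(0,R)\subseteq\Q_r$. Parts (a) and (b) of the proposition give $|\Lambda(0,R)|\geq R^d/C$ and
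\[
B_G(0,R)\subseteq\Lambda(0,R)\subseteq B_G(0,CR).
\]
For $\beta=2$, the second term in the bracket in (c) is at most the first. So the balls are good. If $\theta<\frac1d$, the same is true for some $\beta>2$. Then \eqref{eq:sob} holds with $R_0=r_0$, and Theorem~\ref{thm:graph} applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:erg}}\label{sec:proof}

Both proofs use the following subdivision. Suppose that some dyadic cubes of side at least $L_0$ are declared \emph{admissible}, including the $2^d$ cubes of side $r$ in $\Q_r$. Starting from these $2^d$ cubes, replace a cube by its children whenever its side exceeds $L_0$ and all its children are admissible.

In the final partition, each cube is admissible, and so are its ancestors in $\Q_r$. Each cube of side greater than $L_0$ has an inadmissible child. Therefore, if the inadmissible cubes of each side $L\geq L_0$ cover at most $M'L^{-p}r^d$ vertices of $\Q_r$, then Definition~\ref{def:scaffold}(ii) holds with $M=M(d,p,M',L_0)$. If all cubes of side at least $L_*\geq L_0$ are admissible, then the cubes of the partition have side at most $L_*$.

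\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Fix $p'\in(d(d-1),p)$ and $\theta\in(\frac d{d+p'},\frac1d)$. The stationary field
\[
\xi(z)=\sum_{L\in\D}L^{p'}\mathbf 1_{\mathcal U(z,L)^c}
\]
is integrable. By the ergodic theorem there is a constant $C$ such that, almost surely, $\sum_{\Q_r}\xi\leq Cr^d$ for all large $r$.

A cube of side $L$ that is not linked contains at least $(L/2)^d$ vertices $z$ at which $\mathcal U(z,L)$ fails. So such cubes cover at most $CL^{-p'}r^d$ vertices of $\Q_r$. In particular, for large $r$, all dyadic cubes in $\Q_r$ of side at least $r^\theta/2$ are linked.

Run the subdivision with $L_0=1$ and with the linked cubes as admissible. Mark any vertex of $\set_\infty$ in each cube. If $Q'$ touches $Q$ and is not larger, then $Q'\subseteq3Q$, so Definition~\ref{def:scaffold}(i) holds. We have obtained an $(M,p')$-scaffold with $M$ deterministic. Corollary~\ref{cor:sob}, with $L_*$ the largest element of $\D$ not exceeding $r^\theta$, proves the theorem for $x=0$. By stationarity it holds for all $x$.
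\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: seed events.} The function $\eta$ is positive by \textbf{P1} and \textbf U, and nondecreasing by \textbf{P2}. It therefore has a point of continuity in $(a,u)$. Choose $a<u_1<u_2<u_3<u$ with $\eta(u_3)<\frac32\eta(u_1)$, and let $\eta_1=\frac34\eta(u_1)$.

For $L_0\in\D$ and $z\in\Z^d$, let $\square_z$ be the dyadic cube of side $L_0$ with corner $L_0z$. Following \cite[Section~3.1]{S17}, define two events.
\begin{itemize}
\item $D_z$: there is no connected set $\mathcal C_z\subseteq\set$, lying within distance $8L_0$ of $\square_z$, that contains at least $\eta_1L_0^d$ vertices of $\square_{z'}$ for each $z'$ with $|z-z'|_1\leq1$.
\item $I_z$: $|\set_{L_0}\cap\square_z|\geq2\eta_1L_0^d$.
\end{itemize}
The first is decreasing and the second is increasing. Both are determined by $B(L_0z,9L_0)$.

As $L_0\to\infty$, we have $\P^{u_1}[D_0]\to0$ by \textbf U and the ergodic theorem, since $\eta_1<\eta(u_1)$. Since $\eta(u_3)<2\eta_1$, there is $\rho<\infty$ with $\P^{u_3}[0\in\set_\rho]<2\eta_1$. So the ergodic theorem also gives $\P^{u_3}[I_0]\to0$. We choose first $\ell_0$ and then $L_0$ so large that Lemma~\ref{l:fine} applies and that Lemma~\ref{l:renorm} bounds the probabilities of bad cubes under $\P^{u_2}$ for both families.

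For each good $z$, fix a set $\mathcal C_z$ as above. It has diameter at least $L_0$, so it lies in $\set_{L_0}$. If $z$ and $z'$ are good neighbours, then $\mathcal C_z$ and $\mathcal C_{z'}$ each contain more than half of $\set_{L_0}\cap\square_z$. Hence they intersect.

\emph{Step 2: scaffolds.} Identify a dyadic cube of indices $z$ with the union of the corresponding $\square_z$. This defines fineness for dyadic cubes of side at least $L_0$. For a fine cube $Q$ of side $L$, fix a connected set of good indices as in the definition, and let $\mathcal K(Q)$ be the union of the corresponding $\mathcal C_z$. This is a connected subset of $\set$. It meets $Q$ and lies within distance $9L$ of $Q$. By the choice of $\gamma_*$, for fine cubes $Q$ and $Q'$,
\begin{equation}\label{eq:glue}
\mathcal K(Q)\cap\mathcal K(Q')\neq\emptyset\quad\text{if $Q'$ is a child of $Q$, or has the same side and touches $Q$.}
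\end{equation}

For large $r\in\D$, let $J$ be maximal with $L_0\ell_J\leq r^\theta/2$. Then $\ell_J\geq(r^\theta/2L_0)^{1/\kappa}$. Let $\mathcal H_r$ be the event that all $J$-cubes of indices in $\Q_{2r/L_0}$ are good. By Lemma~\ref{l:renorm} and a union bound, for large $r_0\in\D$,
\begin{equation}\label{eq:H}
\P^{u_2}\Big[\bigcup_{r\geq r_0}\mathcal H_r^c\Big]\leq C\exp\big(-e^{c(\log r_0)^\alpha}\big).
\end{equation}

Suppose that $\mathcal H_r$ occurs for all $r\geq r_0$. For each such $r$, run the subdivision of $\Q_r$ with the fine cubes as admissible, and mark a vertex $\pi(Q)\in Q\cap\mathcal K(Q)$ in each cube. By Lemma~\ref{l:fine}, the cubes have side at most $r^\theta/2$, and Definition~\ref{def:scaffold}(ii) holds with $p=d^2$ and a constant $M$.

Let $Q'$ touch $Q$ and be no larger, and let $Q''\supseteq Q'$ be the dyadic cube with the same side as $Q$. Then $Q''$ touches $Q$. Applying \eqref{eq:glue} along the ancestors of $Q'$ up to $Q''$, and then to $Q''$ and $Q$, we connect $\pi(Q')$ to $\pi(Q)$ inside $Q^*$. This proves Definition~\ref{def:scaffold}(i).

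The cubes $[0,r)^d$, $r\geq r_0$, are fine, and each is a child of the next. By \eqref{eq:glue} their sets $\mathcal K$ form an infinite connected set, to which all marked vertices are connected. So the marked vertices lie in $\set_\infty$.

Thus the following event $\mathcal A$ occurs: for every $r\geq r_0$, the box $\Q_r$ has an $(M,d^2)$-scaffold with cubes of side at most $r^\theta/2$. The event $\mathcal A$ is increasing. By \textbf{P2}, the right side of \eqref{eq:H} bounds $\P^u[\mathcal A^c]$.

\emph{Step 3: conclusion.} Let $L_*$ be the largest element of $\D$ not exceeding $r^\theta$. The $\P^u$-probability that some dyadic cube of side $L_*$ in $\Q_r$ is not linked is at most
\[
(2r/L_*)^d\varepsilon_u(L_*)\leq CL_*^{d/\theta-d}\varepsilon_u(L_*).
\]
Each value of $L_*$ arises from boundedly many $r\in\D$. So the hypothesis of Corollary~\ref{cor:sob} on the boxes $\Q_r$, $r\geq r_0$, fails with probability at most $\Psi_\theta(r_0)$. For bounded $r_0$ this is trivially true if $C$ is large.

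After adjusting the constants in \eqref{eq:psi}, the case $\theta=\frac1d$ gives the first bound in (a). The second follows by a union bound over the centres in $B(0,R)$. For (b), let $T(0)=Cr_0^2$, where $r_0$ is the least value for which that hypothesis holds, and define $T(x)$ by translation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}(a),
\[
\P^u[R_{\rm vgb}(0)>r]\leq\sum_{R\geq\lfloor r\rfloor}(2R+1)^d\Psi_{1/d}(R^\vartheta).
\]
For (a), insert \eqref{eq:S1U} into \eqref{eq:psi}. The polynomial factors and the sums are absorbed by halving the exponents, since $f^*(s)/\log s\to\infty$. For (b), Section~\ref{sec:ex} gives $\Psi_\theta(r)\leq Ce^{-r^c}$. The last assertion follows from Theorem~\ref{thm:main}(a) with $N=(\log R)^{2/c}$ and the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

Write $\Lambda_R=\Lambda(x,R)$. Let $P$ be the transition operator of the discrete time walk, and $\Lap=P-I$. Given $R$ and $\lambda\geq0$, put $\Gamma=1+R\sqrt\lambda$. Let $\nu=2\beta/(\beta-2)$.

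If $R\geq R_0$ and $f$ is supported in $\Lambda_{12R}$, then $f$ vanishes on at least half of $\Lambda_{CR}$ for a large $C$. Applying \eqref{eq:sob} in that box, we get
\begin{equation}\label{eq:sob0}
\Big(R^{-d}\sum|f|^\beta\Big)^{2/\beta}\leq CR^{2-d}\En(f).
\end{equation}

\subsection{Auxiliary results}

\begin{lemma}\label{l:log}
Let $\phi\geq0$ have finite support. Let $v$ be positive on this support and at its neighbours, with $\Lap v\leq\lambda v$ on the support. Put $w=-\log v$. For $k\in\R$ let $w_k=(w-k)_+$ and $A=\{w>k\}$. Then, with sums over edges $yz$ of $G$,
\[
\sum_{yz}\phi_y\phi_z(w_k(y)-w_k(z))^2\leq2\lambda\sum_{y\in A}\phi_y^2\mu_y+4\sum_{yz\text{ meets }A}(\phi_y-\phi_z)^2.
\]
\end{lemma}

\begin{proof}
The function $\tilde v=\min\{v,e^{-k}\}$ satisfies $\Lap\tilde v\leq\lambda\tilde v\mathbf 1_A$ on the support of $\phi$. Multiply by $\phi^2\mu/\tilde v$ and sum. With $h=w_k(y)-w_k(z)$, the edge $yz$ contributes
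\[
\phi_y^2(e^h-1)+\phi_z^2(e^{-h}-1)=(\phi_ye^{h/2}-\phi_ze^{-h/2})^2-(\phi_y-\phi_z)^2
\]
to the left side. This vanishes unless the edge meets $A$. If $\phi_y\phi_z>0$, two uses of $(s-s')^2\geq ss'\log^2(s/s')$ give
\[
(\phi_ye^{h/2}-\phi_ze^{-h/2})^2\geq\phi_y\phi_z\Big(h+\log\frac{\phi_y}{\phi_z}\Big)^2\geq\tfrac12\phi_y\phi_zh^2-(\phi_y-\phi_z)^2.
\]
The inequality between the outer terms is trivial if $\phi_y\phi_z=0$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:growth}
There is $c_1>0$ with the following property. Let $R\geq R_0$, $z\in B(x,10R)$, $k\in\R$ and $\delta\in(0,1]$. Let $v>0$ on $\Lambda(z,3R)$ and $\Lap v\leq\lambda v$ on $\Lambda(z,2R)$, and put $w=-\log v$. If
\[
|\{w>k\}\cap\Lambda(z,2R)|\leq c_1\delta^\nu R^d,
\]
then $w\leq k+\delta\Gamma$ on $\Lambda(z,R)$.
\end{lemma}

\begin{proof}
For $j\geq0$ let $\rho_j=(1+2^{-j})R$ and $k_j=k+(1-2^{-j})\delta\Gamma$. Let $A_j=\{w>k_j\}\cap\Lambda(z,\rho_j)$ and $a_j=|A_j|R^{-d}$.

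Suppose $2^{j+2}\leq R$. Take a $2^{j+2}/R$-Lipschitz function $\phi$ with values in $[0,1]$, equal to $1$ on $B(z,\rho_{j+1})$ and to $0$ outside $B(z,\rho_j-1)$. Let $h=k_{j+1}-k_j\leq\Gamma$ and $f=\phi\min\{w_{k_j},h\}$. For an edge $yy'$,
\[
|f(y)-f(y')|\leq\min\{\phi_y,\phi_{y'}\}\,|w_{k_j}(y)-w_{k_j}(y')|+h\,|\phi_y-\phi_{y'}|\,\mathbf 1_{\{yy'\text{ meets }A_j\}}.
\]
By Lemma~\ref{l:log}, $\En(f)\leq C4^j\Gamma^2R^{d-2}a_j$. Since $f=h=2^{-j-1}\delta\Gamma$ on $A_{j+1}$, \eqref{eq:sob0} gives
\[
a_{j+1}\leq(C16^j\delta^{-2}a_j)^{\beta/2}.
\]
Fix $m\geq2^d$ with $m^{\beta/2-1}\geq16^{\beta/2}$. If $c_1$ is small, induction gives $a_j\leq c_1\delta^\nu m^{-j}$, up to and including the first $j$ with $2^{j+2}>R$. For this $j$ we have $|A_j|\leq c_14^d<1$, so $A_j$ is empty.
\end{proof}

We draw two consequences. The first is a weak Harnack inequality with explicit dependence on $\lambda$.

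\begin{lemma}\label{l:harnack}
Let $R\geq R_0$. Let $v>0$ on $\Lambda_{9KR}$ and $\Lap v\leq\lambda v$ on $\Lambda_{8KR}$. If $v\geq m>0$ on at least half of $\Lambda_R$, then $v\geq me^{-C\Gamma}$ on $\Lambda_{2R}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:log} with $k$ below the minimum of $w=-\log v$, and with a cutoff between the radii $4KR$ and $8KR$. This gives $\En_{B(x,4KR)}(w)\leq C\Gamma^2R^{d-2}$. By \eqref{eq:sob}, there is $\zeta$ with $\sum_{\Lambda_{4R}}|w-\zeta|^\beta\leq C\Gamma^\beta R^d$. Since $w\leq-\log m$ at $R^d/2K$ or more vertices of $\Lambda_R$, we have $\zeta\leq-\log m+C\Gamma$. By Markov's inequality, Lemma~\ref{l:growth} applies with radius $2R$, $\delta=1$ and $k=\zeta+C'\Gamma$ for a large $C'$.
\end{proof}

\begin{lemma}\label{l:interp}
Let $R\geq R_0$ and $z\in B(x,10R)$. Assume that $|f|\leq M$ and $|\Lap f|\leq\lambda M$ on $\Lambda(z,3R)$. Then for every $\delta\in(0,1]$,
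\[
\max_{\Lambda(z,R)}|f|\leq\delta M+C(\Gamma/\delta)^{\nu/2}\Big(R^{-d}\sum_{\Lambda(z,2R)}f^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $s^2=c_1^{-1}(2\Gamma/\delta)^\nu R^{-d}\sum_{\Lambda(z,2R)}f^2$. We may assume $0<s<M$. The function $v=2M-f$ satisfies $v\geq M$ and $\Lap v\leq\lambda v$ on $\Lambda(z,3R)$. By Chebyshev's inequality, Lemma~\ref{l:growth} applies with $k=-\log(2M-s)$ and with $\delta/2\Gamma$ in place of $\delta$. Hence $v\geq(2M-s)e^{-\delta/2}\geq2M-s-\delta M$ on $\Lambda(z,R)$, that is, $f\leq s+\delta M$. The same holds for $-f$.
\end{proof}

\subsection{Graph distance and upper bound}

The functions $v=e^{\pm\dist_G(x,\cdot)}$ satisfy $\Lap v\leq(e-1)v$. By Lemma~\ref{l:harnack}, on $\Lambda_R$ the function $\dist_G(x,\cdot)$ differs from its median by at most $CR$. It vanishes at $x$, so
\begin{equation}\label{eq:chem}
\dist_G(x,y)\leq C\max\{|x-y|,R_0\}.
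\end{equation}

\begin{lemma}\label{l:rough}
For $R\geq R_0$, $t\geq1$ and $y,z\in\Lambda_R$,
\[
F_t(y,z)+t\,|\Lap F_t(y,\cdot)(z)|\leq CR^{-d}(1+R^2/t)^{\nu/2}.
\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Let $H$ be the unit ball of the spectral subspace of $-\Lap$ in $L^2(\mu)$ for the interval $[0,\lambda]$. Let $M(R)=\sup_{f\in H}\max_{\Lambda_R}|f|$, which is at most $1$. If $f\in H$, then $\lambda^{-1}\Lap f\in H$. So for $R\geq\max\{R_0,\lambda^{-1/2}\}$, Lemma~\ref{l:interp} gives
\[
M(R)\leq3^{-\nu}M(3R)+C(R\sqrt\lambda)^{\nu/2}R^{-d/2}.
\]
Iterating, we get $M(R)\leq C(R\sqrt\lambda)^{\nu/2}R^{-d/2}$.

Let $\sigma_z$ be the spectral measure of $-\Lap$ for the vector $\mathbf 1_z/\mu_z$. Then $\sigma_z([0,\lambda])=\sup_{f\in H}f(z)^2$, which is nondecreasing in $\lambda$. Hence
\[
\sigma_z([0,\lambda])\leq CR^{-d}(1+R^2\lambda)^{\nu/2}\qquad\text{for all }z\in\Lambda_R,\ \lambda\geq0.
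\]
Since $G$ is bipartite, $\sigma_z$ is invariant under $\lambda\mapsto2-\lambda$.

Now $F_t$ is the kernel of $\Phi(-\Lap)$, where $\Phi(\lambda)$ is $e^{-t\lambda}$ or $(1-\lambda)^{\lfloor t\rfloor}(2-\lambda)$. In both cases $(1+t\lambda)|\Phi(\lambda)|\leq Ce^{-ct\min\{\lambda,2-\lambda\}}$ on $[0,2]$. By Cauchy--Schwarz, the quantity to be estimated is at most $C(\int e^{-ct\lambda}d\sigma_y\int e^{-ct\lambda}d\sigma_z)^{1/2}$. The lemma follows.
\end{proof}

Let $t\geq R_0^2$ and $D=|x-y|$. We prove the upper bound in \eqref{eq:hk} for all $D\leq3t$. If $D\leq10\sqrt t$, it follows from Lemma~\ref{l:rough} with $R=10\sqrt t$.

Otherwise put $R=D/10$, $W=\Lambda_{2R}$ and $W'=\Lambda(y,2R)$. These sets are at distance at least $6R$. The Carne--Varopoulos bound \cite{Carne} states that $\mathbf 1_WP^n\mathbf 1_{W'}$ has norm at most $2\exp(-\dist_G(W,W')^2/2n)$ on $L^2(\mu)$. In continuous time, average this over the Poisson number of jumps, which exceeds $10t$ with probability at most $e^{-t}$. Since $R\leq t$, we obtain in both cases
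\begin{equation}\label{eq:cv}
\|\mathbf 1_W\Phi(-\Lap)\mathbf 1_{W'}\|\leq Ce^{-c_2R^2/t}.
\end{equation}

Let $g$ be supported in $W'$ with $\|g\|_{L^2(\mu)}=1$, and let $f=\Phi(-\Lap)g$. By Lemma~\ref{l:rough} in $\Lambda_{13R}$, we have $|f|+t|\Lap f|\leq CR^{-d/2}(R^2/t)^{\nu/2}$ on $\Lambda_{3R}$. Apply Lemma~\ref{l:interp} with centre $x$, $\lambda=1/t$ and $\delta=e^{-c_2R^2/\nu t}$. Together with \eqref{eq:cv}, it gives $|f(x)|\leq CR^{-d/2}e^{-cR^2/t}$. By duality,
\[
\sum_{z\in W'}F_t(x,z)^2\leq CR^{-d}e^{-cR^2/t}.
\]
Apply Lemma~\ref{l:interp} once more in the same way, now to $F_t(x,\cdot)$ and with centre $y$. We get $F_t(x,y)\leq CR^{-d}e^{-cR^2/t}$. Since $R\geq\sqrt t$, this is the upper bound.

\subsection{Lower bound}

From now on $t\geq CR_0^2$ with $C$ large.

\emph{On the diagonal.} The walk makes more than $3t$ jumps by time $t$ with probability at most $e^{-t}$. So by the upper bound, $F_t(x,\cdot)\mu$ gives mass at least $\frac12$ to $\Lambda_{C\sqrt t}$. The functions $q_t(x,x)$ and $p_{2n}(x,x)$ are nonincreasing, and $p_n(x,x)=0$ for odd $n$. With Cauchy--Schwarz, this gives
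\begin{equation}\label{eq:diag}
F_t(x,x)\geq\tfrac12\sum_zF_t(x,z)^2\mu_z\geq ct^{-d/2}.
\end{equation}

\emph{Near the diagonal.} Let $f=F_t(x,\cdot)$. By Lemma~\ref{l:rough}, $|f|\leq M$ and $|\Lap f|\leq M/t$ on $\Lambda_{\sqrt t}$, where $M=Ct^{-d/2}$. Let $\mathrm{osc}(R)$ be the oscillation of $f$ on $\Lambda_R$. For $R_0\leq R\leq\sqrt t/9K$, the two functions
\[
f-\min_{\Lambda_{9KR}}f+\frac{MR^2}t\qquad\text{and}\qquad\max_{\Lambda_{9KR}}f-f+\frac{MR^2}t
\]
are positive and satisfy $\Lap v\leq R^{-2}v$ on $\Lambda_{9KR}$. One of them is at least $\frac12\mathrm{osc}(9KR)$ on half of $\Lambda_R$. Lemma~\ref{l:harnack} therefore gives
\[
\mathrm{osc}(R)\leq(1-c)\,\mathrm{osc}(9KR)+MR^2/t.
\]
A bounded number of iterations, starting from the radius $\sqrt t$, makes the oscillation smaller than half of the bound in \eqref{eq:diag}. So there is $\delta_0\in(0,1)$ such that
\begin{equation}\label{eq:near}
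F_t(x,z)\geq ct^{-d/2}\qquad\text{for all }z\in\Lambda_{\delta_0\sqrt t}\text{ and }t\geq CR_0^2.
\end{equation}

\emph{Off the diagonal.} Let $D=|x-y|\leq t$, $R=\max\{D,\sqrt t\}$ and $\rho=\delta_0\sqrt{t/2}\geq R_0$. Let $\tau$ be the entrance time of the walk in $\Lambda_\rho$. By symmetry, the strong Markov property, and \eqref{eq:near} at times in $[t/2,t]$,
\begin{equation}\label{eq:hit}
F_t(x,y)\geq ct^{-d/2}\,\mathrm P_y[\tau\leq t/2].
\end{equation}
For $\lambda\in(0,1]$, let $v(z)=\mathrm E_z[e^{-\lambda\tau}]$ in continuous time and $v(z)=\mathrm E_z[(1+\lambda)^{-\tau}]$ in discrete time. Then $0<v\leq1$, $v=1$ on $\Lambda_\rho$, and $\Lap v=\lambda v$ outside $\Lambda_\rho$. So $\Lap v\leq\lambda v$ everywhere. Apply Lemma~\ref{l:harnack} at the radii $\rho,2\rho,4\rho,\dots$ up to $R$. This gives
\[
-\log v(y)\leq C\log(2R/\rho)+CR\sqrt\lambda\leq C_1\big(R^2/t+R\sqrt\lambda\big).
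\]
On the other hand, $v(y)\leq\mathrm P_y[\tau\leq t/2]+e^{-\lambda t/4}$.

Fix $C_2$ with $C_2^2/4\geq C_1(1+C_2)+1$. If $t\geq C_2R$, we may take $\sqrt\lambda=C_2R/t$. Then $e^{-\lambda t/4}\leq v(y)/2$, and so $\mathrm P_y[\tau\leq t/2]\geq\frac12e^{-CR^2/t}$. Since $R^2/t\leq1+D^2/t$, the lower bound follows from \eqref{eq:hit}.

It remains to treat $t<C_2R$. As $t\geq C_2^2$, we then have $R=D$ and $t\leq C_2^2D^2/t$. So it suffices to show that $F_t(x,y)\geq e^{-Ct}$. By \eqref{eq:chem}, $n=\dist_G(x,y)\leq Ct$. In continuous time, following a geodesic gives
\[
q_t(x,y)\geq e^{-t}\frac{t^n}{n!}(2d)^{-n-1}\geq e^{-Ct}.
\]
In discrete time we have assumed $n\leq t$. Hence there is a path from $x$ to $y$ of length $\lfloor t\rfloor$ or $\lfloor t\rfloor+1$, and $F_t(x,y)\geq(2d)^{-t-2}$. This completes the proof of Theorem~\ref{thm:graph}.\qed

\appendix
\section{Proof of Theorem~\ref{thm:sharp}}

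The three examples share one construction. Take increasing integers $L_k$ and numbers $\rho_k$, $k\geq k_0$, with $\sum_kL_k^d\rho_k<\infty$. Independently for all $z$ and $k$, make $(z,k)$ a \emph{candidate} with probability $\rho_k$. \emph{Keep} it if there is no other candidate $(z',k')$ with $k'\geq k$ and $|z-z'|\leq4L_{k'}$. For large $k_0$, a candidate is kept with conditional probability at least $\frac12$. The boxes $B(z,2L_k)$ of kept candidates are disjoint.

Let $\set$ contain every vertex outside the kept boxes $B(z,L_k)$. Inside each kept box use one of the following patterns.
\begin{itemize}
\item A \emph{snake}: an induced path with at least $cL_k^d$ vertices, whose first vertex lies on the boundary of the box and whose other vertices do not. Its \emph{width} is $L_k$.
\item A \emph{grid}, when $k$ divides $L_k$: the vertices $y$ such that at least $d-1$ coordinates of $y-z$ are divisible by $k$. Its \emph{width} is $k$.
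\end{itemize}
Then $\set$ is infinite and connected. Its law is a factor of an i.i.d.\ field, so \textbf{P1} holds.

A lattice path between two vertices of $\set$ can be rerouted into $\set$, one kept box at a time. One goes around the box (and along the snake, if an endpoint lies on it), or along the grid. Each detour stays within a constant times the width of the box from the original path. Likewise, every vertex of a kept box is within a constant times the width from $\set$. So $\mathcal U(0,L)$ and the events of \textbf{S1} at scale $L$ fail with probability at most
\begin{equation}\label{eq:fail}
C\sum_{k:\ \text{width}\,\geq\,cL}L_k^d\rho_k.
\end{equation}
Also, by the second moment method, a given set of $m$ vertices contains the centre of a kept box of index $k$ with probability at least $\frac18\min\{m\rho_k,1\}$.

\medskip
(a) Use snakes, with $L_k=2^k$ and $\rho_k=L_k^{-d^2}$. Then \eqref{eq:fail} is at most $CL^{-d(d-1)}$. Fix $m\geq1$. With probability bounded below in $k$, the box $B(0,L_k^d/m)$ contains the centre of a kept box of index $k$. So this happens for infinitely many $k$ with positive probability. Looking at the far ends of these snakes, we see that then
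\[
\limsup_{y\to\infty}\frac{\dist_G(x,y)}{|x-y|}\geq cm.
\]
The left side does not depend on $x$ and is shift invariant. Since $m$ is arbitrary, it is almost surely infinite. Take $t=|x-y|$ along a sequence on which the ratio diverges. Then $q_t(x,y)$ is at most the probability of $\dist_G(x,y)$ or more jumps by time $t$. This decays faster than exponentially in $t$, which contradicts the lower bound in \eqref{eq:hk}.

\medskip
(b) Use grids, with $L_k=k2^k$ and $\rho_k=\exp(-2e^{(\log L_k)^\alpha})$, and let $\P^u$ be this law for every $u$. Conditions \textbf{P2} and \textbf{S2} are trivial. The bound \eqref{eq:fail} is at most $e^{-L}$ for large $L$, which gives \textbf{S1}.

To check decoupling, repeat the construction using only candidates with $L_k\leq L$. The resulting configuration in $B(x_i,10L)$ depends only on candidates centred in $B(x_i,15L)$. It agrees with $\set$ in $B(x_i,10L)$ unless some candidate with $L_k>L$ lies within distance $15L_k$ of $x_i$. So if $|x_1-x_2|>30L$, any two events determined by these boxes have covariance at most $C\sum_{L_k>L}L_k^d\rho_k$. For large $L$ this is at most $\exp(-e^{(\log L)^\alpha})$. Hence \textbf{P3} and \textbf D$_\alpha$ hold.

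Given a large $r$, let $k$ be minimal with $L_k\geq r$, so that $L_k\leq4r$. The pair $(0,k)$ is a kept candidate with probability at least $\rho_k/2\geq\exp(-Ce^{(\log r)^\alpha})$. On this event $0\in\set_\infty$ and $\mu(B_G(0,r))\leq Cr^dk^{1-d}$. So the ball is not good once $r$ is large.

\medskip
(c) Use grids, with $L_k=k2^{k^2}$ and $\rho_k=2^{-k}L_k^{-d}$. By \eqref{eq:fail}, \textbf{S1} holds with a linear $f_S$, and Theorem~\ref{thm:erg} applies. With positive probability, for infinitely many $k$, the box $B(0,2^kL_k)$ contains the centre $z$ of a kept box of index $k$.

Fix $x\in\set_\infty$. For large such $k$, Theorem~\ref{thm:erg} gives $\dist_G(x,z)\leq C2^kL_k$. Thus $B_G(z,L_k)\subseteq B_G(x,L_k^2)$, while $\mu(B_G(z,L_k))\leq CL_k^dk^{1-d}$. Since $L_k\geq(L_k^2)^{1/(d+2)}$, the ball $B_G(x,L_k^2)$ is not very good for large $k$, whatever the constants.\qed

\begin{thebibliography}{99}

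\bibitem{AS} C. Alves and A. Sapozhnikov (2019) Decoupling inequalities and supercritical percolation for the vacant set of random walk loop soup. \emph{Electron. J. Probab.} \textbf{24}. arXiv:1808.01277.

\bibitem{ADS} S. Andres, J.-D. Deuschel and M. Slowik (2016) Heat kernel estimates for random walks with degenerate weights. \emph{Electron. J. Probab.} \textbf{21}.

\bibitem{AH} S. Andres and N. Halberstam (2021) Lower Gaussian heat kernel bounds for the random conductance model in a degenerate ergodic environment. \emph{Stochastic Process. Appl.} \textbf{139}, 212--228.

\bibitem{AD} S. Armstrong and P. Dario (2018) Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.} \textbf{71}, 1717--1849.

\bibitem{Barlow} M. T. Barlow (2004) Random walks on supercritical percolation clusters. \emph{Ann. Probab.} \textbf{32}, 3024--3084.

\bibitem{Boivin} D. Boivin (1990) First passage percolation: the stationary case. \emph{Probab. Theory Related Fields} \textbf{86}, 491--499.

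\bibitem{BG} E. Bombieri and E. Giusti (1972) Harnack's inequality for elliptic differential equations on minimal surfaces. \emph{Invent. Math.} \textbf{15}, 24--46.

\bibitem{Carne} T. K. Carne (1985) A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} \textbf{109}, 399--405.

\bibitem{Delmotte} T. Delmotte (1999) Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana} \textbf{15}, 181--232.

\bibitem{DRS} A. Drewitz, B. R\'ath and A. Sapozhnikov (2014) On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} \textbf{55}, 083307.

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo (2023) Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} \textbf{172}, 839--913.

\bibitem{DGRST} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo and A. Teixeira (2023) Phase transition for the vacant set of random walk and random interlacements. Preprint.

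\bibitem{GRS} S. Goswami, P.-F. Rodriguez and Y. Shulzhenko (2025) Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497.

\bibitem{KR} M. Keller and C. Rose (2022) Anchored heat kernel upper bounds on graphs with unbounded geometry and anti-trees. arXiv:2212.11722.

\bibitem{Moser} J. Moser (1961) On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} \textbf{14}, 577--591.

\bibitem{Peretz} T. Peretz (2025) Chemical distance for the level sets of the Gaussian free field. arXiv:2501.02881.

\bibitem{PR} S. Popov and B. R\'ath (2015) On decoupling inequalities and percolation of excursion sets of the Gaussian free field. \emph{J. Stat. Phys.} \textbf{159}, 312--320.

\bibitem{PT} S. Popov and A. Teixeira (2015) Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} \textbf{17}, 2545--2593.

\bibitem{RS} B. R\'ath and A. Sapozhnikov (2011) On the transience of random interlacements. \emph{Electron. Commun. Probab.} \textbf{16}, 379--391.

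\bibitem{S17} A. Sapozhnikov (2017) Random walks on infinite percolation clusters in models with long-range correlations. \emph{Ann. Probab.} \textbf{45}, 1842--1898. arXiv:1410.0605.

\bibitem{Stampacchia} G. Stampacchia (1965) Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} \textbf{15}, 189--257.

\bibitem{Sz} A.-S. Sznitman (2012) Decoupling inequalities and interlacement percolation on $G\times\Z$. \emph{Invent. Math.} \textbf{187}, 645--706.

\end{thebibliography}
\end{document}
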